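\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amsfonts,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NHI}{\mathtt{NHI}}
\newcommand{\Rone}{R_{+1}}
\newcommand{\Rtwo}{R_{+2}}
\allowdisplaybreaks

\title{Optimal Robust Decision Aggregation with Second-order Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to act on the binary recommendations of homogeneous, conditionally independent experts when each expert also predicts a peer's recommendation and the information structure is unknown. For two experts with non-degenerate binary signals, Pan, Chen, and Kong placed the minimax regret of random aggregators between $1/6$ and $0.1673$. We prove that it is exactly $1/6$.

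We then solve the problem for every number of experts and every utility function. An explicit random threshold aggregator is optimal, its regret is the supremum of an explicit function of the two predictions, and it strictly outperforms all aggregators that ignore predictions. When the goal is to match the state, the optimal regret stays between $e^{-2}/2$ and $1/4$ for all group sizes, whereas without predictions it tends to $1/2$. Finally, the binary-signal assumption cannot be dropped: with three or more signals, the predictions of two experts are useless in the worst case.
\end{abstract}

\section{Introduction}

Two engineers inspect a bridge. One advises the city to close it for repair, and the other advises keeping it open. The city knows neither how often such bridges are unsound nor how reliable an inspection is. It can, however, ask each engineer how likely she thinks it is that her colleague advises closing. Such predictions are called second-order information.

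With infinitely many experts, second-order information reveals the true state \cite{PSM}. Pan, Chen, and Kong \cite{PCK} asked what it is worth with only two, measuring an aggregator by its worst-case regret against an omniscient benchmark as in \cite{ABS}. They found the optimal regret in all of their main settings but one: random aggregators facing homogeneous experts with non-degenerate signals. This is also their only setting in which predictions help a random aggregator. For general utility functions they gave numerical upper bounds, and they left larger groups and richer signals open. We ask: \emph{what is the best way to use the predictions, and how much do they help?}

\subsection{Summary of Results}

Let $n$ be the number of experts, and let $t$ be the ratio between the stakes in the two states. We write $\Rtwo(n,t)$ and $\Rone(n,t)$ for the optimal regret with and without predictions. \Cref{tab:results} gives an overview.

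\begin{table}[ht]
\centering
\caption{The optimal regret with second-order information.}\label{tab:results}
\smallskip
\begin{tabular}{lcc}
\toprule
Setting & Known from \cite{PCK} & This paper\\
\midrule
$n=2$, $t=1$ & $[1/6,\ 0.1673]$ & $1/6$\\
$n=2$, $t=2,5,10$\,$^*$ & $\le 0.1912,\ 0.2157,\ 0.2293$ & $\approx0.189,\ 0.211,\ 0.227$\\
$n=2$, $t\to\infty$ & $\le 2/5$ & $8/27$\\
$n=3$, $t=1$ & -- & $1/6$\\
All $n\ge2$, all $t>0$ & -- & exact (\Cref{thm:main})\\
$n=2$, $t=1$, three or more signals & -- & $3-2\sqrt2$\\
\bottomrule
\end{tabular}

\smallskip
\parbox{0.9\textwidth}{\footnotesize $^*$ The bound $0.1912$ follows by symmetry from the entry for $t=1/2$ in \cite{PCK}. The values on the right are rounded evaluations of \eqref{eq:M}, and no proof uses them.}
\end{table}

\paragraph{Two experts.}
A simple linear rule has regret $1/6$ when $t=1$, which closes the gap (\Cref{thm:linear}). For general $t$, the optimal regret is the supremum of a rational function, and it has a closed form for $5/6\le t\le6/5$ (\Cref{thm:two}).

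\paragraph{Any number of experts.}
Our main result is an optimal aggregator for all $n$ and $t$ (\Cref{thm:main}). The predictions confine the information structure to an arc. We show that only the two ends of the arc matter, so it is optimal to balance the losses at these ends. Predictions strictly reduce the regret for all $n$ and $t$ (\Cref{thm:strict}). They do not drive it to zero as $n$ grows, and the regret is not monotone in $n$ (\Cref{thm:many}). In particular, no sequence of finite-group aggregators approaches the infinite-group guarantee of \cite{PSM} uniformly over information structures.

\paragraph{More than two signals.}
For two experts and any utility function, a third signal removes the entire benefit of predictions (\Cref{thm:signals}).

\subsection{Related Work}

The closest work is \cite{PCK}. We use its model, and the lower bound $1/6$ is proved there. The regret paradigm is due to Arieli, Babichenko, and Smorodinsky \cite{ABS}, who also showed that large groups are hard to aggregate from first-order forecasts alone. \Cref{thm:many}(c) is an analogue for decisions. Guo et al.\ \cite{GHH} compute robust aggregators by online learning, and the bound $0.1673$ was obtained with their method.

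Prelec, Seung, and McCoy \cite{PSM} introduced the surprisingly popular rule. The idea of recovering the signal frequency from the predictions is theirs. Kong \cite{Kong} studies peer expectations for two forecasters. Binary recommendations from many experts, without predictions, are studied under adversarial correlation in \cite{ABTZ} and under quantal response in \cite{HXK}.

Two of our tools are classical. Randomizing so as to equalize two extreme regrets is familiar from treatment choice under partial identification \cite{Manski}, and the optimality of a threshold against two fixed structures is a Neyman--Pearson argument. The main new step is the reduction to the two ends of the arc (\Cref{lem:monotone}).

\section{Problem Statement}\label{sec:setting}

An agent chooses an action in $\{0,1\}$ without knowing the state $\omega\in\{0,1\}$. Her utility is $t>0$ if action and state are both $1$, is $1$ if both are $0$, and is $0$ otherwise. Up to scaling the regret, this covers every utility function for which each state has its own strictly best action \cite{PCK}. Action $1$ is optimal when state $1$ has probability at least $\theta=1/(1+t)$.

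There are $n\ge2$ experts, whose signals in $\{L,H\}$ are independent and identically distributed given $\omega$. An information structure is a triple $\pi=(\mu,q_0,q_1)$, where $\mu=\Pr[\omega=1]$ and $q_\omega=\Pr[H\mid\omega]$. We write $\nu=1-\mu$, and $b_L,b_H$ for an expert's posteriors of state $1$. Each expert recommends action $1$ if and only if her posterior is at least $\theta$.

As in \cite{PCK}, $\NHI$ is the family of structures in which both signals occur and $b_L<\theta\le b_H$. Thus $H$ leads to recommendation $1$ and $L$ to recommendation $0$. We call $\pi$ \emph{admissible} if $0<\mu<1$, $q_0<q_1$, and $b_L\le\theta\le b_H$. The last condition reads
\begin{equation}\label{eq:adm}
t\mu(1-q_1)\le\nu(1-q_0),\qquad t\mu q_1\ge\nu q_0 .
\end{equation}
Every structure in $\NHI$ is admissible.

\paragraph{Second-order information.}
Each expert also reports her probability that a given peer recommends action $1$. This prediction is $p_H$ after signal $H$ and $p_L$ after signal $L$. Let $m$ and $v$ be the mean and variance of $q_\omega$, and let $y$ be the probability that two given experts see $(H,L)$. Bayes' rule gives
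\begin{equation}\label{eq:moments}
p_H=m+\frac vm,\qquad p_L=m-\frac v{1-m},\qquad y=m(1-m)-v=m(1-p_H)=(1-m)p_L .
\end{equation}
If $y=0$, the experts always agree. Otherwise $0<p_L<p_H<1$. Whenever the experts disagree, the agent sees both predictions and can compute $m=p_L/(1-p_H+p_L)$ and $v=m(p_H-m)$.

\paragraph{Benchmark and regret.}
A random aggregator maps the reports to a probability of action $1$. Its loss $L(f,\pi)$ is the expected utility of a benchmark who knows $\pi$ and all signals, minus its own. Put
\[
\beta_j(q)=\binom njq^j(1-q)^{n-j},\qquad D_j(\pi)=t\mu\beta_j(q_1)-\nu\beta_j(q_0).
\]
Given the predictions, let $f_j$ be the probability of action $1$, averaged over the profiles with $j$ signals $H$. With $x^\pm=\max\{\pm x,0\}$, we have
\begin{equation}\label{eq:loss}
L(f,\pi)=G^+(f,\pi)+G^-(f,\pi),\qquad G^+=\sum_j(1-f_j)D_j^+,\qquad G^-=\sum_jf_jD_j^- .
\end{equation}
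By \eqref{eq:adm}, $D_0\le0\le D_n$, so following a unanimous recommendation costs nothing.

\paragraph{Robust aggregation.}
The regret of $f$ is $\sup_{\pi\in\NHI}L(f,\pi)$. Its infimum over random aggregators is $\Rtwo(n,t)$. Its infimum over those that ignore predictions is $\Rone(n,t)$.

We often use the \emph{mirror} $(\mu,q_0,q_1,t)\mapsto(\nu,1-q_1,1-q_0,1/t)$, which exchanges the states, signals, and actions. It preserves admissibility, replaces $D_j$ by $-D_{n-j}/t$, and exchanges $G^+$ and $G^-$ up to the factor $t$.

\section{Warm-up: Two Experts Matching the State}\label{sec:warmup}

Let $n=2$ and $t=1$. We start from the known bounds.

\begin{theorem}[\cite{PCK}]
$\Rtwo(2,1)\ge1/6$ and $\Rone(2,1)=3-2\sqrt2$.
\end{theorem}

\paragraph{The linear aggregator.}
This aggregator, $f_{lin}$, follows the experts when they agree. Otherwise it chooses action $1$ with probability $(2-m)/3$, where $m=p_L/(1-p_H+p_L)$.

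\begin{theorem}\label{thm:linear}
$L(f_{lin},\pi)\le\frac23m(1-m)$ for every $\pi\in\NHI$. Hence $\Rtwo(2,1)=1/6$.
\end{theorem}

\begin{proof}
We have $\mu q_1\le m$, and \eqref{eq:adm} gives $\mu(1-q_1)\le(1-m)/2$. The function $xx'/(x+x')$ increases in both arguments. Taking $x=\mu q_1$ and $x'=\mu(1-q_1)$ yields
\[
D_1\le2\mu q_1(1-q_1)\le\frac{2m(1-m)}{1+m}.
\]
By the mirror, $-D_1\le2m(1-m)/(2-m)$. The loss is $\frac{1+m}3D_1$ if $D_1\ge0$ and $-\frac{2-m}3D_1$ otherwise. Both are at most $\frac23m(1-m)\le\frac16$.
\end{proof}

\section{Any Number of Experts and General Utility Functions}\label{sec:general}

We now allow all $n\ge2$ and $t>0$. The omitted proofs are in \Cref{app:general}.

\subsection{Structures Consistent with the Predictions}

Fix $0<p_L<p_H<1$. By \eqref{eq:moments}, a structure has these values of $(p_L,p_H)$ exactly when
\begin{equation}\label{eq:arc}
(q_1-m)(m-q_0)=v,\qquad \mu=\frac{m-q_0}{q_1-q_0}.
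\end{equation}
We single out two solutions by specifying $(q_0,q_1)$:
\begin{align*}
\pi^+&:\quad(0,p_H)\ \text{ if }p_L\le\theta p_H,&&\text{and otherwise }(p_L-\theta\delta,\ p_L+(1-\theta)\delta);\\
\pi^-&:\quad(p_L,1)\ \text{ if }1-p_H\le(1-\theta)(1-p_L),&&\text{and otherwise }(p_H-\theta\delta,\ p_H+(1-\theta)\delta).
\end{align*}
In each line, $\delta$ is the unique positive root of the quadratic equation obtained from \eqref{eq:arc}.

\begin{lemma}\label{lem:arc}
The admissible solutions of \eqref{eq:arc} form an arc of positive length from $\pi^+$ to $\pi^-$, along which $q_0$ and $q_1$ strictly increase. Every point of the arc, except possibly $\pi^+$, belongs to $\NHI$.
\end{lemma}

For $1\le j\le n-1$, let $A_j=D_j(\pi^+)^+$ and $B_j=D_j(\pi^-)^-$. Define
\begin{equation}\label{eq:W}
W(p_L,p_H)=\max_{0\le\lambda\le1}\ \sum_{j=1}^{n-1}\min\{\lambda A_j,\ (1-\lambda)B_j\}.
\end{equation}

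\subsection{The Optimal Aggregator}

We begin with the lower bound.

\begin{lemma}\label{lem:lower}
Every random aggregator has regret at least $W(p_L,p_H)$.
\end{lemma}

\begin{proof}
The aggregator uses the same vector $(f_j)$ at all points of the arc that lie in $\NHI$. These points are dense in the arc and \eqref{eq:loss} is continuous. So for each $\lambda$, the regret is at least $\lambda\sum_j(1-f_j)A_j+(1-\lambda)\sum_jf_jB_j$. Now minimize each term over $f_j\in[0,1]$.
\end{proof}

\paragraph{The balanced threshold aggregator.}
For $\tau\in[1,n]$, let $f^\tau_j=\min\{1,(j+1-\tau)^+\}$. This rule is a threshold on the number of recommendations for action $1$, and it randomizes at no more than one count. The aggregator $f_{bal}$ follows the experts when they are unanimous. Otherwise it computes $\pi^+$ and $\pi^-$ from the predictions and applies $f^\tau$ with the smallest $\tau$ such that
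\begin{equation}\label{eq:balance}
\sum_{j=1}^{n-1}(1-f^\tau_j)A_j=\sum_{j=1}^{n-1}f^\tau_jB_j .
\end{equation}
Such a $\tau$ exists by continuity, because the left side vanishes at $\tau=1$ and the right side at $\tau=n$.

This aggregator looks only at the ends of the arc. The next two lemmas show that nothing worse happens in between.

\begin{lemma}\label{lem:onesided}
For every admissible $\pi$ and every $\tau$, $L(f^\tau,\pi)=\max\{G^+(f^\tau,\pi),G^-(f^\tau,\pi)\}$.
\end{lemma}

\begin{lemma}\label{lem:monotone}
Let $0=f_0\le f_1\le\dots\le f_n=1$. Along the arc from $\pi^+$ to $\pi^-$, the function $G^+(f,\cdot)$ is nonincreasing and $G^-(f,\cdot)$ is nondecreasing.
\end{lemma}

The individual terms of $G^+$ need not be monotone. We control their sum through an inequality for binomial tails (\Cref{lem:binomial}).

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $t>0$, the aggregator $f_{bal}$ is optimal, and
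\[
\Rtwo(n,t)=\sup_{0<p_L<p_H<1}W(p_L,p_H).
\]
Moreover, for each pair of predictions, the worst-case loss of $f_{bal}$ over the structures producing that pair is $W(p_L,p_H)$, and no aggregator does better on those structures.
\end{theorem}

By the mirror, $\Rtwo(n,t)=t\,\Rtwo(n,1/t)$.

\subsection{Predictions Always Help}

Pan, Chen, and Kong observed a strict improvement for two experts and seven values of $t$. It holds in general.

\begin{theorem}\label{thm:strict}
$\Rtwo(n,t)<\Rone(n,t)$ for all $n\ge2$ and $t>0$.
\end{theorem}

The reason is that the two worst cases for an optimal first-order aggregator cannot have the same signal frequency $m$, and the predictions reveal $m$.

\section{Evaluating the Optimal Regret}\label{sec:values}

We now evaluate or bound the supremum in \Cref{thm:main}. The proofs are in \Cref{app:values}.

\subsection{Two Experts with General Utility Functions}

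Let
\begin{equation}\label{eq:M}
M(t)=\frac{2t}{1+t}\,\sup\frac{(1-r)^2(1+tr)\,\ell(1-\ell)}{(1-r\ell)^2(1+t\ell)},
\end{equation}
where the supremum is over $0\le r<1$ and $0<\ell<1$ satisfying
\begin{equation}\label{eq:feasible}
(1+t)(1+tr)\ell\le t^2(1-\ell)(1-r\ell).
\end{equation}

\begin{theorem}\label{thm:two}
For $t\ge1$, $\Rtwo(2,t)=M(t)$, and this tends to $8/27$ as $t\to\infty$. For $5/6\le t\le6/5$,
\[
\Rtwo(2,t)=\frac{2t^3}{(1+t)(1+t^2)(1+t+t^2)}.
\]
\end{theorem}

For comparison, the formula for $\Rone(2,t)$ in \cite{PCK} tends to $2/5$.

\subsection{More Experts Matching the State}

\begin{theorem}\label{thm:many}
For $t=1$, the following hold.
\begin{itemize}
\item[(a)] $\Rtwo(3,1)=1/6$ and $\Rtwo(4,1)\ge5/27$.
\item[(b)] $e^{-2}/2\le\Rtwo(n,1)\le1/4$ for all $n\ge2$, and $\liminf_n\Rtwo(n,1)>1/10$.
\item[(c)] $\lim_n\Rone(n,1)=1/2$.
\end{itemize}
\end{theorem}

So a third expert leaves the regret unchanged, and a fourth increases it. This is possible because the benchmark also gains from each new expert. The lower bound in (b) uses structures in which signal $H$ has probability $1/n$, so that even a large group sees it only a few times.

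\section{Extension: More Than Two Signals}\label{sec:signals}

Consider two homogeneous, conditionally independent experts whose signals take at most $K$ values. We keep non-degeneracy by requiring that both recommendations occur with positive probability. Each expert still reports a recommendation and a prediction.

\begin{theorem}\label{thm:signals}
For every $K\ge3$ and $t\ge1$, the optimal regret is $t/(1+\sqrt{1+t})^2$, with or without predictions. It is attained by following the first expert.
\end{theorem}

The case $t<1$ is the mirror image. This is the value found in \cite{PCK} for binary signals without the non-degeneracy assumption. Our proof, in \Cref{app:signals}, perturbs their degenerate structure by a rare third signal, chosen so that the predictions cannot distinguish a weak signal from a conclusive one.

\section{Conclusion and Discussion}

We determined the optimal use of second-order information for homogeneous experts with non-degenerate binary signals, for all group sizes and utility functions. For two experts we also settled all larger finite signal spaces. For $n\ge4$, the optimal regret is an explicit supremum that we have not evaluated in closed form, and we have not determined its limit as $n\to\infty$. Three or more experts with richer signals also remain open.

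\appendix

\section{Missing Proofs in Section \ref{sec:general}}\label{app:general}

\subsection{Proof of Lemma \ref{lem:arc}}

By \eqref{eq:arc}, $q_0$ is a strictly increasing function of $q_1$, and the solutions run from $(q_0,q_1)=(0,p_H)$ to $(p_L,1)$. For $s\in\{L,H\}$, the quantity $p_s=b_sq_1+(1-b_s)q_0$ is constant along this curve. Hence $b_L$ and $b_H$ strictly decrease, and $b_L<b_H$ throughout. At the two ends, $(b_L,b_H)$ equals $(p_L/p_H,1)$ and $(0,(p_H-p_L)/(1-p_L))$.

The first point with $b_L\le\theta$ is therefore the initial point if $p_L\le\theta p_H$, and the point with $b_L=\theta$ otherwise. This is $\pi^+$. Likewise, the last point with $b_H\ge\theta$ is $\pi^-$. At $\pi^+$ we have $b_H>\theta$ and $q_1<1$, so the arc has positive length. After $\pi^+$ we have $b_L<\theta$.

\subsection{Proof of Lemma \ref{lem:onesided}}

Since $q_0<q_1$, likelihood ratios are monotone, so $D_i>0>D_j$ implies $i>j$. If $G^+$ and $G^-$ were both positive, there would be $i>j$ with $f^\tau_i<1$ and $f^\tau_j>0$. But $f^\tau_j>0$ forces $f^\tau_i=1$ for all $i>j$.

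\subsection{Proof of Lemma \ref{lem:monotone}}

For $0<q_0<q_1<1$, write $\delta=q_1-q_0$, $r=q_0/q_1$, and $\Lambda=(1-q_0)/(1-q_1)$.

\begin{lemma}\label{lem:binomial}
Suppose $1\le k\le n-1$ and $r^{k-2}\Lambda^{n-k+1}\ge1$. Let $h=\sum_{j=k}^{n-1}g_j\beta_j$ with $g_k\ge\dots\ge g_{n-1}\ge0$. Then $\delta\,h'(q_1)\le2h(q_1)$.
\end{lemma}

\begin{proof}
We have $\delta\beta_j'(q_1)=c_j\beta_j(q_1)$, where $c_j=j(1-r)-(n-j)(\Lambda-1)$ increases with $j$. By summation by parts, it suffices to show that $\sum_{j=k}^i(c_j-2)\beta_j(q_1)\le0$ for $k\le i\le n-1$.

\medskip\noindent\textbf{Case 1: $k=n-1\ge3$.}
There is only one term. The hypothesis says $(n-3)\ln(1/r)\le2\ln\Lambda$, so $(n-4)(1-r)\le(n-4)\ln(1/r)\le2\ln\Lambda+\ln r$. Therefore
\[
c_{n-1}\le\bigl[3(1-r)+\ln r\bigr]+\bigl[2\ln\Lambda-\Lambda+1\bigr]\le(2-\ln3)+(2\ln2-1)<2 .
\]

In the other cases we prove that the sum up to $i=n$ is nonpositive. This suffices, since its terms change sign at most once, from negative to positive. That sum equals $\delta T'(q_1)-2T(q_1)$, where $T=\sum_{j=k}^n\beta_j$. As $T'(q)$ is proportional to $q^{k-1}(1-q)^{n-k}$, substituting $q=q_1-z\delta$ gives
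\[
T(q_1)\ge\int_{q_0}^{q_1}T'(q)\,dq=\delta T'(q_1)\int_0^1\varphi(z)\,dz,\qquad
\varphi(z)=(1-z+zr)^{k-1}(1-z+z\Lambda)^{n-k}.
\]
It remains to prove $\int_0^1\varphi\ge1/2$.

\medskip\noindent\textbf{Case 2: $k\le2$.}
Here $\varphi(z)\ge1-z$.

\medskip\noindent\textbf{Case 3: $3\le k\le n-2$.}
With $w=z(1-z)$,
\[
\frac{\varphi(z)+\varphi(1-z)}2\ge\sqrt{\varphi(z)\varphi(1-z)}=\bigl(r+w(1-r)^2\bigr)^{\frac{k-1}2}\bigl(\Lambda+w(\Lambda-1)^2\bigr)^{\frac{n-k}2}.
\]
Both exponents are at least $1$, so the right side is a product of two nonnegative increasing convex functions of $w$ and is convex. Since $\int_0^1w\,dz=1/6$, Jensen's inequality gives
\[
\Bigl(\int_0^1\varphi\Bigr)^2\ge S(r)^{k-1}S(\Lambda)^{n-k},\qquad\text{where } S(x)=\frac{1+4x+x^2}6\ge x .
\]

If $k=3$, the AM--GM inequality gives $6S(r)\ge\frac12+\frac12+4r\ge3r^{1/3}$. Since $n\ge5$, we also have $S(\Lambda)^{n-3}\ge\Lambda^{n-3}\ge\Lambda^{2(n-2)/3}$. The product is thus at least $\frac14(r\Lambda^{n-2})^{2/3}\ge\frac14$.

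If $k\ge4$, use $r^2\ge\frac23r-\frac19$ to get $6S(r)\ge\frac89+\frac73r+\frac73r$. By AM--GM, $S(r)^3\ge\frac{49}{81}r^2$. Also $6S(\Lambda)\ge4\Lambda+\Lambda^2\ge4\Lambda^{3/2}$, so $S(\Lambda)^2\ge\frac49\Lambda^3$. Applying $S(x)\ge x$ to the remaining factors, the product is at least $\frac{196}{729}r^{k-2}\Lambda^{n-k+1}>\frac14$.
\end{proof}

We return to \Cref{lem:monotone}. By the mirror it suffices to treat $G^+$, which is continuous on the arc. Each $D_j$ is a rational function of $q_1$ there. So, apart from finitely many points, the arc is a finite union of open intervals on which every $D_j$ has constant sign. Fix such an interval. On it, $0<q_0<q_1<1$.

Let $k\ge1$ be the least index with $D_k>0$. If $k=n$, then $G^+=0$. Otherwise
\[
G^+=t\mu\,h(q_1)-\nu\,h(q_0),\qquad h=\sum_{j=k}^{n-1}(1-f_j)\beta_j .
\]
From \eqref{eq:arc}, $\mu=v/(v+(q_1-m)^2)$ and $\nu=v/(v+(m-q_0)^2)$. Hence
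\[
\frac{d\ln\mu}{dq_1}=-\frac2\delta,\qquad\frac{d\ln\nu}{dq_0}=\frac2\delta .
\]

For the first term of $G^+$, note that $D_{k-1}\le0$ says $t\mu q_1\le\nu q_0\,r^{k-2}\Lambda^{n-k+1}$. By \eqref{eq:adm}, this gives $r^{k-2}\Lambda^{n-k+1}\ge1$. \Cref{lem:binomial} now shows that the derivative of $\mu h(q_1)$, namely $\mu\,(h'(q_1)-2h(q_1)/\delta)$, is nonpositive.

For the second term, let $k\le j\le n-1$. Combining $D_j>0$ with the first inequality in \eqref{eq:adm} gives $q_1^j(1-q_1)^{n-1-j}>q_0^j(1-q_0)^{n-1-j}$. This forces $q_0<j/(n-1)$, and so
\[
\frac{d}{dq_0}\ln\bigl(\nu\beta_j(q_0)\bigr)=\frac2\delta+\frac{j-nq_0}{q_0(1-q_0)}>\frac2\delta-\frac1{1-q_0}>0 .
\]
Thus $\nu h(q_0)$ is nondecreasing, and $G^+$ is nonincreasing.

\subsection{Proof of Theorem \ref{thm:main}}

If $y=0$, the loss of $f_{bal}$ is zero. Otherwise fix the predictions, let $f=f^\tau$ be the rule used by $f_{bal}$, and let $C$ be the common value in \eqref{eq:balance}. By \Cref{lem:onesided,lem:monotone}, the loss anywhere on the arc is at most $\max\{G^+(f,\pi^+),G^-(f,\pi^-)\}=C$. The proof of \Cref{lem:lower} uses only structures on this arc, so it remains to show $C\le W(p_L,p_H)$.

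Let $q^+$ be the value of $q_1$ at $\pi^+$, and $q^-$ the value of $q_0$ at $\pi^-$. Then $0<q^-<m<q^+<1$. By monotonicity of likelihood ratios, $A_j/\beta_j(q^+)$ is nondecreasing in $j$, $B_j/\beta_j(q^-)$ is nonincreasing, and $\beta_j(q^+)/\beta_j(q^-)$ is increasing. Discard the indices with $A_j=B_j=0$. On the remaining ones, $\lambda_j=B_j/(A_j+B_j)$ is nonincreasing.

Let $\lambda=\max\{\lambda_j:f_j>0\}$, or $\lambda=0$ if this set is empty. Since $f_i<1$ and $f_j>0$ imply $i\le j$, we have $\lambda\le\lambda_i$ whenever $f_i<1$. So $\lambda A_j\ge(1-\lambda)B_j$ when $f_j>0$, and $\lambda A_j\le(1-\lambda)B_j$ when $f_j<1$. Consequently
\[
C=\sum_j\bigl[\lambda(1-f_j)A_j+(1-\lambda)f_jB_j\bigr]=\sum_j\min\{\lambda A_j,(1-\lambda)B_j\}\le W(p_L,p_H).
\]

\subsection{Proof of Theorem \ref{thm:strict}}

Clearly $\Rtwo\le\Rone$. Also $\Rtwo>0$, because all $A_j$ and $B_j$ are positive when $p_L$ is near $0$ and $p_H$ is near $1$. Suppose that $\Rtwo=\Rone=U$.

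Let $P$ be the closure of $\NHI$ in $[0,1]^3$. By \Cref{lem:arc}, it contains every admissible structure. By continuity and compactness, there is a fixed vector $f$, with $f_0=0$ and $f_n=1$, whose loss is at most $U$ on $P$. Take predictions along which $W\to U$, and pass to a subsequence on which $\pi^+$, $\pi^-$, and the maximizer in \eqref{eq:W} converge. We obtain $\pi,\pi'\in P$ with the same $m$, and a weight $\lambda$, such that
\[
U=\sum_{j=1}^{n-1}\min\{\lambda D_j(\pi)^+,(1-\lambda)D_j(\pi')^-\}\le\lambda G^+(f,\pi)+(1-\lambda)G^-(f,\pi')\le U .
\]
As $U>0$, we have $0<\lambda<1$. Hence $G^+(f,\pi)=G^-(f,\pi')=U$, and each $f_j$ minimizes its own term of the weighted sum.

Define
\[
\Psi(q)=\frac t{1+t(1-q)}\sum_{j=1}^{n-1}(1-f_j)\beta_j(q).
\]
For $0<q<1$, this is the loss of $f$ at the admissible structure $(1/(1+t(1-q)),0,q)$. Thus $\Psi\le U$. Write $\pi=(\mu,q_0,q_1)$. By \eqref{eq:adm}, $\mu\le1/(1+t(1-q_1))$, so $U=G^+(f,\pi)\le\Psi(q_1)\le U$. Equality forces $0<q_1<1$ and $t\mu(1-q_1)=\nu$, and then \eqref{eq:adm} gives $q_0=0$. It also forces $\Psi'(q_1)=0$.

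Let $\bar\jmath$ be the mean of $j\in\{1,\dots,n-1\}$ under the weights $(1-f_j)\beta_j(q_1)$. The equation $\Psi'(q_1)=0$ reads
\[
\bar\jmath=nq_1-t\mu q_1(1-q_1)=(n-1)q_1+m .
\]
Since $m=\mu q_1<q_1$, some index $i$ with $nm<i\le n-1$ has $f_i<1$. By the mirror, $\pi'$ has $q_1'=1$ and $0<q_0'<m$, and some index $j$ with $1\le j<nm$ has $f_j>0$.

For $1\le l\le n-1$, the ratio $D_l(\pi)^+/D_l(\pi')^-$ is a positive multiple of $\beta_l(q_1)/\beta_l(q_0')$, which strictly increases in $l$. Termwise optimality and $f_j>0$ give $\lambda D_j(\pi)^+\ge(1-\lambda)D_j(\pi')^-$. The inequality is then strict at $i>j$, which forces $f_i=1$. This is a contradiction.

\section{Missing Proofs in Section \ref{sec:values}}\label{app:values}

\subsection{Proof of Theorem \ref{thm:two}}\label{app:two}

Let $A$ be the value of $t\mu q_1(1-q_1)-\nu q_0(1-q_0)$ at $\pi^+$, and let $-B$ be its value at $\pi^-$. Let $\bar A$ and $\bar B$ be the positive roots of
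\begin{equation}\label{eq:roots}
(\bar A-v)(\bar A+tv)=tv(1-m)^2,\qquad(\bar B+v)(\bar B-tv)=tvm^2 .
\end{equation}

If $p_L\le\theta p_H$, then $q_0=0$ at $\pi^+$, and $A=ty$. Otherwise $b_L=\theta$ at $\pi^+$, so $t\mu(1-q_1)=\nu(1-q_0)=(1-\theta)(1-m)$ and $A=(1-\theta)(1-m)\delta$. Multiplying the first equation of \eqref{eq:arc} by $t(1-m)^2$ then shows $A=\bar A$. Using $y+v=m(1-m)$ and $v=m(1-m)(p_H-p_L)$, we get
\[
ty\le\bar A\iff tmy\le v\iff p_L\le\theta p_H,\qquad\qquad y\le\bar B\iff(1-m)y\le tv .
\]
Together with the mirror, this yields
\begin{equation}\label{eq:AB}
A=\min\{ty,\bar A\},\qquad B=\min\{y,\bar B\}.
\end{equation}
For $n=2$, we have $W=2AB/(A+B)$, which increases in $A$ and in $B$.

\paragraph{Reduction to two regions.}
Let $t\ge1$ and fix $m$. Rewrite \eqref{eq:roots} as
\[
\bar A^2/v+(t-1)\bar A=t\bigl(v+(1-m)^2\bigr),\qquad\bar B^2=(t-1)v\bar B+tv(v+m^2).
\]
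As $v$ runs from $0$ to $m(1-m)$, both $\bar A$ and $\bar B$ increase from $0$, while $y$ decreases to $0$. If $\bar A<ty$ and $\bar B<y$, we can increase $v$ until one of these becomes an equality. If both inequalities are reversed, we can decrease $v$ in the same way. Either move increases $W$. So it suffices to consider the region $\mathcal R=\{\bar A\le ty,\ y\le\bar B\}$ and the region $\{ty\le\bar A,\ \bar B\le y\}$. The latter is the mirror of $\mathcal R$ at ratio $1/t$.

\paragraph{The supremum over $\mathcal R$.}
Here $t>0$ is arbitrary. The condition $\bar A\le ty$ says that $b_L=\theta$ at $\pi^+$. Admissible structures with $b_L=\theta$ are parametrized by $r=q_0/q_1\in[0,1)$ and $\ell=(1-q_1)/(1-q_0)\in(0,1)$ through
\[
\mu=\frac1{1+t\ell},\qquad q_1=\frac{1-\ell}{1-r\ell},\qquad1-q_1=\frac{\ell(1-r)}{1-r\ell}.
\]
Each of them is the end $\pi^+$ of its own arc. With $E=\mu q_1(1-q_1)$, we have
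\[
y=(1+tr)E,\qquad A=t(1-r)E,\qquad1-m=(1+t)\mu(1-q_1),\qquad v=t\ell\mu^2q_1^2(1-r)^2 .
\]
The condition $(1-m)y\le tv$ becomes \eqref{eq:feasible}. Under it, $B=y$ and $W=\frac{2t}{1+t}(1-r)(1+tr)E$. So the supremum over $\mathcal R$ is $M(t)$. Hence $\Rtwo(2,t)=\max\{M(t),\,tM(1/t)\}$ for $t\ge1$.

\paragraph{Ratios $t\le6/5$.}
The constraint \eqref{eq:feasible} implies $\ell\le\ell_0:=t^2/(1+t+t^2)<2/5$. Therefore
\[
\Bigl(\frac{1-r\ell}{1-r}\Bigr)^2\ge1+2r(1-\ell)\ge1+tr,
\]
and the fraction under the supremum in \eqref{eq:M} is at most $\ell(1-\ell)/(1+t\ell)$. This bound increases on $[0,2/5]$, where $1-2\ell-t\ell^2>0$. The point $(r,\ell)=(0,\ell_0)$ is feasible for every $t$, and it has value
\[
M_0(t)=\frac{2t^3}{(1+t)(1+t^2)(1+t+t^2)}.
\]
Thus $M(t)=M_0(t)$ for $t\le6/5$. For $t\ge1$, it follows that $tM(1/t)=tM_0(1/t)=M_0(t)\le M(t)$, and so $\Rtwo(2,t)=M(t)$. The closed form for $5/6\le t<1$ follows by the mirror.

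\paragraph{The limit.}
Put $J=(1-r)^2(1-\ell)/(1-r\ell)^2\le1$. Then $M(t)\le2\sup(rJ)+2/t$. If $r\le1/2$, then $(1-r\ell)^2\ge1-\ell$, so $rJ\le r(1-r)^2\le4/27$. If $r>1/2$, then $(1-r\ell)^2\ge4r(1-r)(1-\ell)$, so $rJ\le1/8$. Hence $\limsup M(t)\le8/27$. Conversely, $r=1/3$ and a small fixed $\ell$ are feasible for large $t$, with value tending to $2rJ$. Letting $\ell\to0$ gives $8/27$.

\subsection{Proof of Theorem \ref{thm:many}}

\paragraph{Part (a).}
For $(p_L,p_H)=(1/3,2/3)$, the ends of the arc are $(3/4,0,2/3)$ and $(1/4,1/3,1)$, the pair used in \cite{PCK}. Taking $\lambda=1/2$ gives
\[
W\ge\frac38\cdot3^{-n}\sum_{j=1}^{n-1}\binom nj2^{\min\{j,n-j\}},
\]
which equals $1/6$, $1/6$, and $5/27$ for $n=2,3,4$.

For the upper bound at $n=3$, take $A$ and $B$ from \eqref{eq:AB}. We first show
\begin{equation}\label{eq:half}
2A+B\le1/2 .
\end{equation}
This is clear if $y\le1/6$. Otherwise, \eqref{eq:roots} gives $\bar A^2+\bar B^2=v(1-2y)$, and $v\le1/4-y$. Hence
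\[
2A+B\le y+\bar A+\bar B\le y+\sqrt{2v(1-2y)}\le y+\frac{8v+1-2y}4\le\frac34-\frac32y\le\frac12 .
\]

Let $u=1-p_H$ and $\gamma=\min\{p_L,1-2u\}$. Substituting the two forms of $\pi^+$ and of $\pi^-$ gives
\[
D_1(\pi^+)=3A\min\{u,1-2p_L\},\qquad-D_2(\pi^-)=3B\gamma,\qquad-D_1(\pi^-)=3B(1-\gamma).
\]
In particular, $A_1\le3Au$ and $B_1\ge6Bu$. By the mirror we may assume $A_1\ge B_2$. We may also assume $A_1>0$, since otherwise $W=0$. The choice $f_2=1$, $f_1=(A_1-B_2)/(A_1+B_1)$ makes $\sum_j(1-f_j)A_j$ and $\sum_jf_jB_j$ equal, and shows
\[
W\le\frac{A_1(B_1+B_2)}{A_1+B_1}.
\]

If $u\le1/2$, then $B_1+B_2=3B$ and $B_1/A_1\ge2B/A$. The inequality between harmonic and arithmetic means, together with \eqref{eq:half}, gives
\[
W\le\frac3{2/A+1/B}\le\frac{2A+B}3\le\frac16 .
\]

If $u>1/2$, then $B_2=0$ and $B_1=6Bu$. We use $A\le y=mu$ and $B\le\bar B=m\sqrt{p_H(p_H-m)}$. Since $x^2\sqrt{1-x}\le1/3$ on $[0,1]$,
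\[
W^2\le\frac{A_1B_1}4\le\frac92u^3m^2\sqrt{p_H(p_H-m)}\le\frac32(up_H)^3\le\frac3{128}<\frac1{36}.
\]

\paragraph{Part (b), lower bounds.}
Take $p_H=p=2/(n+1)$ and $p_L=p/2$, so that $m=1/n$. At $\pi^+$ we have $(q_0,q_1)=(0,p)$, and $A_1=(1-p)^{n-1}\ge e^{-2}$. At $\pi^-$ we have $\mu q_1=\nu q_0=m/2$ and $(q_0,q_1)=(p-\epsilon,p+\epsilon)$, where $\epsilon^2=p(p-m)$. With $\eta=\epsilon/(1-p)=\sqrt{2/(n(n-1))}$,
\[
B_1=\tfrac12A_1\bigl[(1+\eta)^{n-1}-(1-\eta)^{n-1}\bigr]\ge A_1(n-1)\eta\ge A_1 .
\]
Taking $\lambda=1/2$ gives $W\ge e^{-2}/2$.

As $n\to\infty$, we have $np\to2$ and $n\epsilon\to\sqrt2$. So $A_1,A_2\to e^{-2}$, while
\[
B_1\to e^{-2}\sinh\sqrt2>1.93\,e^{-2},\qquad B_2\to e^{-2}\Bigl(\sinh\sqrt2-\frac{\cosh\sqrt2}{\sqrt2}\Bigr)>0.39\,e^{-2}.
\]
Taking $\lambda=0.65$ gives $\liminf W\ge(0.65+0.35\cdot0.39)e^{-2}>1/10$.

\paragraph{Part (b), upper bound.}
By \Cref{thm:linear} and part (a), we may assume $n\ge4$. Let $F(q)=\sum_jf^\tau_j\beta_j(q)$. The value $F(m)$ is continuous and strictly decreasing in $\tau$. We use the rule $f^\tau$ with $\tau\in[2,n-1]$ chosen to make $F(m)$ closest to $1/2$. This choice respects the mirror, which sends $\tau$ to $n+1-\tau$. By \Cref{lem:onesided}, it is enough to prove $G^-\le1/4$.

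Suppose first that $F(m)>1/2$. Then $\tau=n-1$, and $G^-\le\nu nq_0^{n-1}(1-q_0)$. From $\nu q_0\le\mu q_1\le1-\nu$ we get $\nu\le1/(1+q_0)$, and $1+q_0\ge2\sqrt{q_0}$. Hence
\[
G^-\le\frac n2q_0^{n-3/2}(1-q_0)\le\frac n{2n-1}\Bigl(1-\frac1{n-1/2}\Bigr)^{n-3/2}\le\frac47\Bigl(\frac57\Bigr)^{5/2}<\frac14 ,
\]
where we used that both factors in the third expression decrease with $n$.

Now suppose $F(m)\le1/2$. We claim that $F(q)\le qF'(q)$ for $0<q\le m$. With $k=\lfloor\tau\rfloor\in[2,n-1]$, the derivative $F'(x)$ is $x^{k-1}(1-x)^{n-k-1}$ times an affine function that is positive on $(0,1)$. So $F'(x)/x$ is log-concave. The tangent to its logarithm at $q$ gives a real number $c$ with
\[
F'(zq)\le F'(q)\,z\,e^{c(1-z)}\qquad\text{for }0<z<1/q .
\]
If $c\le1.7$, integrating over $z<1$ gives $F(q)\le qF'(q)(e^{1.7}-2.7)/1.7^2\le qF'(q)$. If $c>1.7$, integrating over $z>1$ gives $F(q)\le1-F(q)\le qF'(q)(1/c+1/c^2)\le qF'(q)$. This proves the claim, so $F(q)/q$ is nondecreasing on $(0,m]$. Since $\nu q_0\le m/2$ by \eqref{eq:adm},
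\[
G^-\le\nu F(q_0)\le\nu q_0\,\frac{F(m)}m\le\frac14 .
\]

\paragraph{Part (c).}
Following one expert succeeds with probability at least $1/2$, so $\Rone(n,1)\le1/2$. For the converse, fix $N$ and consider the structures $(1/2,i/N,(i+1)/N)\in\NHI$ for $0\le i<N$. Given a first-order aggregator, let $F=\sum_jf_j\beta_j$. Its success probability on the $i$th structure is $\frac12\bigl(1+F(\frac{i+1}N)-F(\frac iN)\bigr)$. The increments of $F$ sum to at most $1$, so one of these probabilities is at most $\frac12+\frac1{2N}$. The benchmark's success probability tends to $1$ on all $N$ structures as $n\to\infty$. Hence $\liminf_n\Rone(n,1)\ge\frac12-\frac1{2N}$ for every $N$.

\section{Missing Proofs in Section \ref{sec:signals}}\label{app:signals}

\subsection{Proof of Theorem \ref{thm:signals}}

Write $U=t/(1+\sqrt{1+t})^2$. For $0<\kappa<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
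\frac{t\kappa(1-\kappa)}{1+t\kappa}=\frac t{1/\kappa+(1+t)/(1-\kappa)}\le U,
\end{equation}
with equality at $\kappa=1/(1+\sqrt{1+t})$.

\paragraph{Upper bound.}
Let $P_0,P_1$ be the signal distributions in the two states, and put $Z=\max\{t\mu,\nu\}$. Relative to knowing the state, one expert loses $\xi=\sum_s\min\{t\mu P_1(s),\nu P_0(s)\}$. The benchmark loses
\[
\sum_{s,s'}\min\{t\mu P_1(s)P_1(s'),\ \nu P_0(s)P_0(s')\}\ge\xi^2/Z .
\]
With $\kappa=\xi/Z\in[0,1]$, the loss from following the first expert is therefore at most $Z\kappa(1-\kappa)$. Both $t\mu$ and $\nu$ are at least $\kappa Z$, and one of them equals $Z$. As $t\ge1$,
\[
1=\mu+\nu\ge Z\min\{1/t+\kappa,\ \kappa/t+1\}=Z(1/t+\kappa).
\]
By \eqref{eq:cs}, the loss is at most $U$.

\paragraph{Lower bound.}
Set $\kappa=1/(1+\sqrt{1+t})<1/2$ and $\mu=1/(1+t\kappa)$. Then $\nu=t\mu\kappa$ and $t\mu\kappa(1-\kappa)=U$. For small $\epsilon>0$, define a structure $\pi_\epsilon$ with three signals:
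\begin{center}
\begin{tabular}{cccc}
\toprule
 & $L$ & $I$ & $H$\\
\midrule
$\omega=0$ & $\epsilon$ & $1-\epsilon$ & $0$\\
$\omega=1$ & $\kappa\epsilon/2$ & $\kappa$ & $1-\kappa-\kappa\epsilon/2$\\
\bottomrule
\end{tabular}
\end{center}
An expert strictly prefers action $0$ after $L$, and action $1$ after $I$ or $H$. Her predictions satisfy
\[
1-\epsilon<p_I(\epsilon)<p_H(\epsilon)=1-\kappa\epsilon/2,
\]
and $p_I$ is continuous. Starting from a small $\epsilon_0$, the intermediate value theorem gives $\epsilon_0>\epsilon_1>\dots>0$ with $p_I(\epsilon_{i+1})=p_H(\epsilon_i)$. So the reports at $(H,H)$ under $\pi_{\epsilon_i}$ are the same as the reports at $(I,I)$ under $\pi_{\epsilon_{i+1}}$.

Fix an aggregator, and let $z_i$ be its probability of action $1$ at $(I,I)$ under $\pi_{\epsilon_i}$. Under this structure, choosing action $1$ at $(I,I)$ costs
\[
\nu(1-\epsilon_i)^2-t\mu\kappa^2=U-O(\epsilon_0),
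\]
and choosing action $0$ at $(H,H)$ costs
\[
t\mu(1-\kappa-\kappa\epsilon_i/2)^2\ge U-O(\epsilon_0).
\]
Other signal pairs contribute a nonnegative loss. The loss under $\pi_{\epsilon_i}$ is therefore at least $(U-O(\epsilon_0))(1+z_i-z_{i+1})$. Since $(z_i)$ is bounded, $\sup_i(z_i-z_{i+1})\ge0$. The regret is thus at least $U-O(\epsilon_0)$, and letting $\epsilon_0\to0$ completes the proof.

\end{document}
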